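\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Tlog}{\mathcal{T}_S(-\log D)}
\newcommand{\etop}{\chi_{\mathrm{top}}}
\renewcommand{\epsilon}{\varepsilon}

\title[Calabi--Yau surface pairs and ball quotients]{Boundedness of Calabi--Yau surface pairs and finiteness of their ball quotient moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

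\begin{abstract}
The moduli space of cubic surfaces is an open subset of a ball quotient, and this uniformization can be read from the periods of a log Calabi--Yau surface pair. We show that such examples are sporadic. Log smooth klt Calabi--Yau surface pairs with big boundary, with no restriction on their coefficients, give rise to only finitely many commensurability classes of ball quotients of dimension at least two. This extends Mostow's finiteness theorem from curves to surfaces. It is deduced from a boundedness theorem for all such pairs, in which the usual DCC hypothesis on the coefficients is replaced by fixing one Hodge number.
\end{abstract}

\maketitle

\section{Introduction}

In the 1880s, Picard found that the periods of certain multivalued forms on the projective line uniformize a moduli space of five points by a complex ball. Deligne and Mostow \cite{DM} developed this into a theory of the forms $\prod_j(x-p_j)^{-\delta_j}dx$ with $0<\delta_j<1$ and $\sum_j\delta_j=2$. In the language of the minimal model program, these are the volume forms of the klt Calabi--Yau pairs $(\PP^1,\sum_j\delta_jp_j)$. For $m+3$ points, their monodromy is a subgroup of $\PU(m,1)$. Mostow \cite{Mos} proved that, although there are infinitely many choices of weights, only finitely many give a discrete group with $m\geq2$.

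Further ball quotients came later from the geometry of surfaces. Among them are the moduli spaces of curves of genus three and four \cite{Kon3,Kon4} and of cubic surfaces \cite{ACT,DGK}. In the last case, the uniformization is closely tied to the compactification theory of Koll\'ar, Shepherd-Barron, and Alexeev (KSBA). Gallardo--Kerr--Schaffler \cite{GKS} identified the toroidal compactification of the moduli space of marked cubic surfaces with the normalization of a KSBA compactification, the one in which the $27$ lines have weight just above the Calabi--Yau value $\frac19$. Fang--Schaffler--Wu \cite{FSW} then showed that this KSBA space is itself smooth and fine.

All three uniformizations arise from the periods of a Calabi--Yau pair on a rational surface, exactly as in the theory of Deligne and Mostow (see Remark~\ref{rmk:examples}). Such pairs are plentiful: the surface, the boundary curves, and their weights all range over unbounded sets. So it is natural to ask whether they produce infinitely many ball quotients. We prove that they do not.

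Throughout, a \emph{Calabi--Yau pair} is a log smooth klt pair $(S,\Delta)$ on a rational surface such that $K_S+\Delta\equiv0$ and $\Delta$ is big. Bigness is the condition for $(S,(1+\epsilon)\Delta)$ to have a KSBA stable model. If $D$ is the support of $\Delta$, the volume form of the pair lies in a complex Hodge structure with Hodge numbers $(1,m,h)$, where $m$ is the number of moduli of $(S,D)$ and
\[
h=h^0(S,2K_S+D).
\]
The pair is of \emph{ball type} if $h=0$, and then its period map is a local isomorphism to the $m$-ball. It is \emph{trigonal} if some deformation has a ruling whose fibers meet $D$ in three points. It is \emph{minimal} if no deformation is the blow up of another Calabi--Yau pair at a node of the boundary.

\begin{theorem}[= Theorem~\ref{thm:bounded} + Theorem~\ref{thm:finite}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For each value of $h$, the pairs $(S,D)$ underlying minimal, non-trigonal Calabi--Yau pairs form finitely many deformation classes.
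\item The discrete monodromy groups of Calabi--Yau pairs of ball type with $m\geq2$ are lattices, and they form finitely many commensurability classes in total.
\end{enumerate}
\end{theorem}

The boundedness theorems of Alexeev \cite{Ale} and Hacon--Xu \cite{HX} assume that the coefficients lie in a DCC set. Part~(1) makes no such assumption, and this is what part~(2) requires, since the weights are the unknowns. The main step is a Noether-type inequality (Proposition~\ref{prop:noether}), which bounds by $h$ the number of moduli together with the Picard number and the singularities of a suitable model. We obtain it from the minimal model program for $K_S+\frac12D$. The use of this divisor comes from the work of Kumar--Murthy \cite{KuM} and Palka \cite{Pal} on rational curves.

Regarding part~(2), the closest earlier work is that of Yu--Zheng \cite{YZ1,YZ2}, who classify Calabi--Yau cyclic covers of ball type over products of projective lines. Their coefficients and ambient variety are prescribed, while ours are not. The link between isotrivial fibrations and Deligne--Mostow theory, which we use for trigonal pairs, appears in various cases in \cite{DGK,Kon4,Moo,YZ1,YZ2}. It is an open problem whether $\PU(m,1)$, $m\geq2$, contains infinitely many commensurability classes of non-arithmetic lattices (see the introduction of \cite{Yu} for the known examples). Theorem~\ref{thm:main} shows that the direct two-dimensional analogue of the Deligne--Mostow construction cannot supply them.

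All varieties are complex.

\section{Boundedness of the pairs}

\subsection{Preliminary definitions}

We follow \cite{KM} for the terminology of the minimal model program.

\begin{definition}
A \emph{Calabi--Yau pair} $(S,\Delta)$ consists of a smooth projective rational surface $S$ and a divisor $\Delta=\sum_{i=1}^kb_iD_i$ with $b_i\in(0,1)\cap\QQ$ such that:
\begin{enumerate}
\item $D=\sum_iD_i$ has simple normal crossings, with irreducible components $D_i$;
\item $K_S+\Delta\equiv0$;
\item $D$ is big.
\end{enumerate}
We set
\[
U=S\setminus D,\qquad L=2K_S+D,\qquad m=h^1(\Tlog),\qquad h=h^0(S,L).
\]
\end{definition}

\begin{remark}\label{rmk:big}
Both $-K_S$ and $K_S+D$ are numerically equivalent to positive combinations of all the $D_i$, so they are big. Moreover, condition (3) holds if and only if some combination $\sum_ia_iD_i$ has positive square. In one direction, take the positive part of the Zariski decomposition of $D$. In the other, $\sum_i|a_i|D_i$ is effective with positive square, hence big. So condition (3) depends only on the numbers $D_i\cdot D_j$.
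\end{remark}

\begin{definition}
A \emph{family} is a smooth projective family of surfaces over a smooth connected quasi-projective variety $T$, together with a relative simple normal crossing divisor $\sum_i\mathcal{D}_i$ such that each $\mathcal{D}_i\to T$ has connected fibers. It is \emph{locally universal} if its Kodaira--Spencer map is bijective at every point. \emph{Deformation equivalence} is the equivalence relation generated by being fibers of one family.
\end{definition}

By Remark~\ref{rmk:big}, if given coefficients $b_i$ make one fiber of a family a Calabi--Yau pair, then they do so for every fiber.

\begin{definition}
Let $(S,\Delta)$ be a Calabi--Yau pair.
\begin{enumerate}
\item It is a \emph{nodal blow up} of a Calabi--Yau pair $(S_0,\Delta_0)$ if $S$ is the blow up of $S_0$ at a point where two components of $\Delta_0$ meet, and $K_S+\Delta$ is the pullback of $K_{S_0}+\Delta_0$. The exceptional curve is allowed to have coefficient zero.
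\item It is \emph{minimal} if no pair deformation equivalent to it is a nodal blow up.
\item It is \emph{trigonal} if some pair deformation equivalent to it has a morphism to $\PP^1$ with general fiber $F\cong\PP^1$ and $D\cdot F=3$.
\end{enumerate}
\end{definition}

By induction on the Picard number, every Calabi--Yau pair is obtained from a minimal one by deformations and nodal blow ups.

\subsection{Deformations and periods}

The material in this subsection is standard in nature; compare \cite{EV} and \cite[Section~2]{YZ1}.

\begin{lemma}\label{lem:vanishing}
For a Calabi--Yau pair, we have
\[
H^0(\Tlog)=H^2(\Tlog)=0,\qquad H^1(S,L)=H^2(S,L)=0.
\]
\end{lemma}

\begin{proof}
The Bogomolov--Sommese theorem \cite[Corollary~6.9]{EV} says that $\Omega^1_S(\log D)(-M)$ has no sections if $M$ is big. For $M=K_S+D$, this sheaf is $\Tlog$. For $M=-K_S$, its space of sections is dual to $H^2(\Tlog)$.

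Next, write $D\equiv A+G$ with $A$ ample and $G$ effective. Then
\[
L\equiv K_S+\Big(\sum_i(1-b_i-\epsilon)D_i+\epsilon G\Big)+\epsilon A.
\]
For small $\epsilon>0$ the boundary in parentheses is klt, so Kawamata--Viehweg vanishing applies.
\end{proof}

In particular, $m$ and $h$ are deformation invariants, and $(S,D)$ has a universal deformation with smooth base. As $H^2(\cO_S)=0$, this deformation is algebraizable by the theorems of Grothendieck and Artin. Thus every Calabi--Yau pair is a fiber of a locally universal family.

Let $N$ be the least common denominator of the $b_i$. Since $S$ is rational, there is a rational $N$-canonical form with divisor $-N\Delta$. Its $N$-th root $\Omega$ is a multivalued, nowhere vanishing holomorphic $2$-form on $U$. We regard $\Omega$ as a section of $\Omega^2_U\otimes\LL$, where $\LL$ is a unitary local system of rank one, and we put
\[
H=H^2(U,\LL).
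\]
Let $Z\to S$ be the normal cyclic cover of degree $N$ on which $\Omega$ becomes single-valued. The surface $Z$ has quotient singularities. The monodromy of $\LL$ is nontrivial around each $D_i$, so $H$ is the eigenspace of $H^2(Z,\CC)$ for a nontrivial character. It therefore has a Hodge decomposition and a Hermitian form $\int\alpha\wedge\overline\beta$, which is positive on $H^{2,0}\oplus H^{0,2}$ and negative on $H^{1,1}$. In a family, these spaces form a complex variation of Hodge structure locally on the base, and the flat bundle $\PP(H)$ is globally defined.

\begin{proposition}\label{prop:hodge}
For a Calabi--Yau pair, the following hold.
\begin{enumerate}
\item $H^{2,0}=\CC\Omega$, $\dim H^{1,1}=m$, and $\dim H^{0,2}=h$. Moreover, $\etop(U)=1+m+h$.
\item In a family, the derivative of the line $H^{2,0}$ is the Kodaira--Spencer map followed by an isomorphism $H^1(\Tlog)\cong\mathrm{Hom}(H^{2,0},H^{1,1})$.
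\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{L}$ be the extension of $\LL\otimes\cO_U$ to $S$ with residue $1-b_i\in(0,1)$ along $D_i$. Then $\Omega$ generates $\Omega^2_S(\log D)\otimes\mathcal{L}$. So, for $p=2,1,0$, the sheaf $\Omega^p_S(\log D)\otimes\mathcal{L}$ is isomorphic to
\[
\cO_S,\qquad\Tlog,\qquad\cO_S(-K_S-D),
\]
respectively. By Lemma~\ref{lem:vanishing} and Serre duality, its cohomology is concentrated in degree $2-p$, where it has dimension $1$, $m$, and $h$. These groups are the Hodge pieces of $H^*(U,\LL)$ by \cite[Theorem~3.2]{EV}, which proves (1). The derivative in (2) is the cup product with the Kodaira--Spencer class \cite[Section~1.4]{Kat}, and contraction with $\Omega$ is the isomorphism $\Tlog\cong\Omega^1_S(\log D)\otimes\mathcal{L}$ used above.
\end{proof}

We call a Calabi--Yau pair \emph{generic} if $H$ contains no nonzero linear combination of classes of curves on $Z$.

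\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item Generic pairs are dense in every locally universal family.
\item On a generic pair, a smooth rational curve $E\not\subseteq D$ with $E^2<0$ meets $D$ in at least two distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work over a small ball in the base. Suppose that a flat section $\gamma$ of $H$ has type $(1,1)$ on a nonempty open set. There it is orthogonal to $\Omega$, hence to the derivatives of $\Omega$, hence to $H^{1,1}$ by Proposition~\ref{prop:hodge}~(2). So $\gamma=0$. Thus, for $\gamma\neq0$, the locus where $\gamma$ has type $(1,1)$ is closed and nowhere dense. The intersection of $H$ with the span of the curve classes is defined over $\QQ(e^{2\pi i/N})$, and only countably many $\gamma$ are defined over this field. We conclude by Baire's theorem.

(2) Otherwise $E\cap U$ is simply connected. Then the preimage of $E$ in $Z$ has $N$ components, permuted simply transitively by the covering group. Their intersection matrix is negative definite because $E^2<0$. So their classes span a regular representation in $H^2(Z,\CC)$, which meets $H$ nontrivially.
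\end{proof}

\subsection{Proof of boundedness}

Let $(S,\Delta)$ be generic and not trigonal. We run the minimal model program for the klt pair $(S,\frac12D)$, obtaining a birational morphism $\pi\colon S\to Y$. With $L_Y=\pi_*L$, the divisor $L-\pi^*L_Y$ is effective and exceptional.

The program cannot end with a fibration over a curve. Indeed, the general fiber $F$ would satisfy $D\cdot F<4$, while $\Delta\cdot F=2$ forces $D\cdot F\geq3$, and the pair would be trigonal. Therefore either $L_Y$ is nef, or $\rho(Y)=1$ and $-L_Y$ is ample. In both cases, $L_Y^2\geq0$. We factor $\pi$ as
\[
S\xrightarrow{\ g\ }S'\xrightarrow{\ \sigma\ }Y,
\]
where $\sigma$ is the minimal resolution, and we write $D',\Delta',L'$ for the pushforwards of $D,\Delta,L$ to $S'$. Let $n$ be the number of $\sigma$-exceptional curves, and let $\mu$ be the sum of the Milnor numbers of the singular points of $D'$.

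\begin{proposition}\label{prop:noether}
With the above notation,
\[
m+\rho(Y)+\tfrac14\max\{n,\mu\}\leq5h+15.
\]
\end{proposition}

\begin{proof}
The proof has two steps. We first compare Euler characteristics, and then we estimate $L'^2$.

\smallskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:global}
m+\rho(S')+2L'^2+\mu\leq5h+15.
\end{equation}
Put $K'=K_{S'}$ and $U'=S'\setminus D'$. We have $K_S+\Delta=g^*(K'+\Delta')$ with $\Delta\geq0$, so $g$ is an isomorphism over $U'$. The complement of $U'$ in $U$ is the union of the curves $E\setminus D$, where $E\not\subseteq D$ is $g$-exceptional. Each of them has Euler characteristic at most zero by Lemma~\ref{lem:generic}~(2), and so does their union. Hence
\[
1+m+h=\etop(U)\leq\etop(U').
\]

On the other hand, $\etop(S')=\rho(S')+2$ and $\etop(D')=\mu-D'\cdot(K'+D')$. We substitute
\[
D'=L'-2K',\qquad K'^2=10-\rho(S'),\qquad K'\cdot L'=L'^2+2-2\chi(L'),
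\]
the last equality being Riemann--Roch. This gives
\[
\etop(U')=16-\rho(S')-2L'^2+6\chi(L')-\mu.
\]
Now $h^2(L')=h^0(-K'-D')=0$, since $K'+D'$ is big. Also $h^0(L')\leq h^0(L_Y)=h^0(L)$, since $L\geq\pi^*L_Y$. So $\chi(L')\leq h$, and \eqref{eq:global} follows.

\smallskip
\noindent\textbf{Step 2.} Let $E_1,\ldots,E_n$ be the $\sigma$-exceptional curves. As $Y$ is klt, they are smooth and rational, $e_j:=-E_j^2\geq2$, and each meets at most three of the others \cite[Theorem~4.7]{KM}. Write $L'=\sigma^*L_Y+\sum_jx_jE_j$, where $x_j\geq0$, and set
\[
c=\mu+\sum_{j=1}^n\big(1+2x_j\,L'\cdot E_j\big).
\]
Then $\rho(S')+2L'^2+\mu=\rho(Y)+2L_Y^2+c$. In view of \eqref{eq:global} and $L_Y^2\geq0$, it remains to prove that $n\leq4c$ and $\mu\leq4c$.

Let $C$ be the sum of the components of $D'$ that are not $\sigma$-exceptional, and write $2K'+C=\sigma^*L_Y-\sum_jy_jE_j$. Thus $x_j=1-y_j$ if $E_j\subseteq D'$, and $x_j=-y_j$ otherwise. Since $2K'+C$ is $\sigma$-nef, the negativity lemma gives $y_j\geq0$. So all $x_j$ and $y_j$ lie in $[0,1]$. Intersecting with $E_j$, we find
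\begin{equation}\label{eq:local}
e_jy_j\geq2(e_j-2)+C\cdot E_j.
\end{equation}

We now determine when $L'\cdot E_j<0$. If $E_j\not\subseteq D'$, then $L'\cdot E_j\geq0$. If $E_j\subseteq D'$, then
\[
L'\cdot E_j=e_j-4+\beta_j,\qquad\text{where }\beta_j=(D'-E_j)\cdot E_j.
\]
The case $(e_j,\beta_j)=(2,0)$ does not occur, because a $(-2)$-curve satisfies $\Delta'\cdot E_j=-K'\cdot E_j=0$. This leaves three types of curves with $L'\cdot E_j<0$, and in each of them $L'\cdot E_j=-1$.
\begin{itemize}
\item \textbf{Type 1:} $(e_j,\beta_j)=(3,0)$. By \eqref{eq:local}, $x_j\leq\frac13$.
\item \textbf{Type 2:} $(e_j,\beta_j)=(2,1)$ and $E_j$ meets $C$. By \eqref{eq:local}, $x_j\leq\frac12$.
\item \textbf{Type 3:} $(e_j,\beta_j)=(2,1)$ and $E_j$ meets an exceptional component of $D'-E_j$. Here we only use $x_j\leq1$.
\end{itemize}
Let $n_1,n_2,n_3$ count the curves of these types, and let $n_0$ count the remaining exceptional curves. Then
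\[
c\geq\mu+n_0+\tfrac13n_1-n_3.
\]

If $E_j$ has type 2 or 3, the equation $\Delta'\cdot E_j=0$ shows that its unique neighbor in $D'$ has twice its coefficient. So two such curves cannot meet. This has two consequences. First, each of them contains its own node of $D'$, so $\mu\geq n_2+n_3$. Second, the neighbor of a curve of type 3 is counted by $n_0$, so $n_3\leq3n_0$. We obtain $c\geq n_0+\frac13n_1+n_2$, and therefore
\[
n\leq4n_0+n_1+n_2\leq4c,\qquad\mu\leq c+n_3\leq4c.\qedhere
\]
\end{proof}

We will combine this with the surface case of the following result of Hacon and Xu \cite[Theorem~1.3]{HX}: \emph{the projective klt pairs $(X,B)$ of fixed dimension, with $K_X+B\sim_\QQ0$, with $B$ big, and with coefficients in a fixed DCC subset of $[0,1]\cap\QQ$, form a bounded family.}

\begin{theorem}\label{thm:bounded}
Fix $h\geq0$. The pairs $(S,D)$ underlying minimal, non-trigonal Calabi--Yau pairs with $h^0(2K_S+D)=h$ form finitely many deformation classes.
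\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}~(1), we may assume that $(S,\Delta)$ is generic. We keep the notation above, and we call a quantity \emph{bounded} if it is bounded in terms of $h$. By Proposition~\ref{prop:noether}, the numbers $m$, $n$, $\rho(S')$, and $\mu$ are bounded. Our aim is to bound the intersection matrix of $K_S,D_1,\ldots,D_k$.

\smallskip
\noindent\textbf{Step 1: the Picard number and the nodes.} Factor $g$ into blow ups of points. Since $\Delta\geq0$, the boundary at each stage has multiplicity at least $1$ at the next center. All coefficients are smaller than $1$, so each center is a singular point of the support of the boundary.

Suppose that the reduced total transform of $D'$ has simple normal crossings at some center $q$. Then $q$ is a transverse intersection of two distinct components of the boundary, and the same holds for every center infinitely near to $q$. Choose one of these centers with no further center above it. Its exceptional curve is a $(-1)$-curve on $S$, whose contraction exhibits $(S,\Delta)$ as a nodal blow up. This contradicts minimality.

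So $S$ is dominated by the minimal log resolution of $(S',D')$. There are finitely many equisingularity types of plane curve singularities with a given Milnor number. Hence $\rho(S)$ and the number $\nu$ of nodes of $D$ are bounded.

\smallskip
\noindent\textbf{Step 2: the components and their genera.} At most $2\nu$ components of $D$ meet another component. A component disjoint from all the others has nonzero square, by Remark~\ref{rmk:big} and the Hodge index theorem. So these isolated components are linearly independent, and $k\leq2\nu+\rho(S)$. If $g_i$ is the genus of $D_i$, then
\[
1+m+h=\etop(U)=\rho(S)+2+\nu+\sum_i(2g_i-2).
\]
Thus the $g_i$ are bounded.

\smallskip
\noindent\textbf{Step 3: the self-intersections.} The cokernel of $\Tlog\to\mathcal{T}_S$ is $\bigoplus_i\cO_{D_i}(D_i)$, and $\chi(\mathcal{T}_S)=2K_S^2-10$. By Lemma~\ref{lem:vanishing},
\[
m=10-2K_S^2+\sum_i(D_i^2+1-g_i).
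\]
So $\sum_iD_i^2$ is bounded, and it suffices to bound each $D_i^2$ from above. We may assume that $\pi$ does not contract $D_i$. By adjunction and $L\geq\pi^*L_Y$,
\[
D_i^2=4g_i-4+(D-D_i)\cdot D_i-L\cdot D_i\leq4g_i-4+\nu-L_Y\cdot\pi_*D_i.
\]
If $L_Y$ is nef, we are done. Otherwise $\rho(Y)=1$, and both $-L_Y$ and $\pi_*D_i$ are numerically equivalent to multiples of $-2K_Y$ by numbers in $(0,1)$. Hence $-L_Y\cdot\pi_*D_i<4K_Y^2$. Now \eqref{eq:local} and $y_j\leq1$ give $e_j\leq4$. So the intersection matrix of the $E_j$ takes finitely many values, and so does $K_Y^2$.

\smallskip
\noindent\textbf{Step 4: changing the coefficients.} By the previous steps and adjunction, the intersection matrix of $K_S,D_1,\ldots,D_k$ takes finitely many values. For each value that occurs, choose one Calabi--Yau pair realizing it, and let $b_1^0,\ldots,b_k^0$ be its coefficients. On any other pair with this matrix, the class $K_S+\sum_ib_i^0D_i$ is orthogonal to $K_S$ and to every $D_i$. So it has square zero, and it is orthogonal to a class of positive square. By the Hodge index theorem it is numerically trivial, hence $\QQ$-linearly trivial.

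Therefore each $(S,D)$ under consideration supports a Calabi--Yau boundary with coefficients in a fixed finite set. By the theorem of Hacon and Xu, these pairs form a bounded family. After stratifying its base and passing to finite \'etale covers, we obtain finitely many families in our sense which contain all of them as fibers.
\end{proof}

\section{Finiteness of the ball quotients}

\subsection{Monodromy preliminaries}\label{sec:monodromy}

\begin{definition}
A Calabi--Yau pair is of \emph{ball type} if $h=0$. In this case $H$ has signature $(1,m)$, and its positive lines form a complex ball $\BB^m$. For a locally universal family over $T$ containing the pair, the line $H^{2,0}$ defines the \emph{period map} $\widetilde T\to\BB^m$ on the universal cover. The image of $\pi_1(T)$ in $\mathrm{Aut}(\BB^m)=\PU(m,1)$ is the \emph{monodromy group}.
\end{definition}

By Proposition~\ref{prop:hodge}~(2), the period map is a local biholomorphism. Two subgroups of $\PU(m,1)$ are \emph{commensurable} if, after conjugation, their intersection has finite index in both. Being discrete and being a lattice are invariant under commensurability.

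\begin{lemma}\label{lem:comm}
The property of being of ball type, and the commensurability class of the monodromy group, depend only on the deformation class of $(S,\Delta)$. They are also unchanged by nodal blow ups.
\end{lemma}

\begin{proof}
We have already seen that $h$ is a deformation invariant. Let two locally universal families, over $T_1$ and $T_2$, have a common fiber. The scheme of isomorphisms between their fibers is \'etale over both $T_1$ and $T_2$, and its connected components are quasi-projective. For a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index. So the two monodromy groups are commensurable. In an arbitrary family, all fibers near a given one occur in a single locally universal family. Hence the commensurability class is locally constant.

Now let $(S,\Delta)$ be a nodal blow up of $(S_0,\Delta_0)$, with exceptional curve $E$ and with $U_0=S_0\setminus\mathrm{Supp}\,\Delta_0$. The divisor $L$ is the pullback of the corresponding divisor on $S_0$, plus $E$ if $E\subseteq D$. So $h$ is unchanged. Either $U=U_0$, or $U\setminus U_0$ is a copy of $\CC^*$ on which $\LL$ is nontrivial, and hence has no cohomology. Therefore restriction identifies the two spaces $H$, with their Hermitian forms and their classes $\Omega$. Take a locally universal family for $(S_0,\Delta_0)$, make an \'etale base change so that the node gives a section, and blow this section up. The new family has the same period map and monodromy, and it is locally universal by Proposition~\ref{prop:hodge}~(2).
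\end{proof}

Let $\boldsymbol\delta=(\delta_1,\ldots,\delta_{m+3})$ be rational numbers in $(0,1)$ with sum $2$. The form $\prod_j(x-p_j)^{-\delta_j}dx$ defines a class in the twisted first cohomology of $\PP^1\setminus\{p_1,\ldots,p_{m+3}\}$, which has dimension $m+1$ and signature $(1,m)$. We denote by $\Gamma_{\boldsymbol\delta}\subseteq\PU(m,1)$ the resulting monodromy group over $M_{0,m+3}$ \cite{DM}. We will use two classical finiteness theorems.
\begin{enumerate}
\item[(M)] (Mostow \cite{Mos}; see also \cite{Sau}.) There are only finitely many tuples $\boldsymbol\delta$, of any length $m+3\geq5$, for which $\Gamma_{\boldsymbol\delta}$ is discrete.
\item[(W)] (Wang \cite[Theorem~8.1]{Wan}.) For $m\geq2$ and $v>0$, there are only finitely many conjugacy classes of lattices in $\PU(m,1)$ of covolume at most $v$.
\end{enumerate}

\subsection{Proof of finiteness}

\begin{theorem}\label{thm:finite}
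If the monodromy group of a Calabi--Yau pair of ball type with $m\geq2$ is discrete, then it is a lattice. These lattices, for all $m\geq2$ together, form finitely many commensurability classes.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:volume} below. For the second, Lemma~\ref{lem:comm} allows us to assume that the pair is minimal. If it is trigonal, its monodromy group is commensurable with some $\Gamma_{\boldsymbol\delta}$ by Lemma~\ref{lem:trigonal}, and (M) applies.

By Theorem~\ref{thm:bounded} with $h=0$, the remaining pairs $(S,D)$ lie in finitely many deformation classes. Choose one locally universal family in each class, say over $T$. This choice does not involve the coefficients, of which there may be infinitely many. Whenever the coefficients give a discrete monodromy group, Lemma~\ref{lem:volume} bounds its covolume by a constant depending only on $T$. We conclude by (W) and Lemma~\ref{lem:comm}.
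\end{proof}

\begin{lemma}\label{lem:trigonal}
A trigonal pair is of ball type. If $m\geq1$, its monodromy group is commensurable with some $\Gamma_{\boldsymbol\delta}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comm}, we may assume that $S$ itself has a ruling $f\colon S\to\PP^1$ with $D\cdot F=3$. Then $L\cdot F=-1$, so $h=0$. As $H^2(\cO_S)=H^1(S,F)=0$, the ruling extends to nearby deformations. After an \'etale base change and restriction to a Zariski open set, we obtain a locally universal family over a variety $T$ with the following properties. The rulings vary algebraically, and there are distinct points $p_j(t)\in\mathbb{A}^1$, algebraic in $t$, over whose complement $B\subseteq\PP^1$ the map $f$ is smooth and $D$ is finite \'etale. Set $V=U\cap f^{-1}(B)$. We omit $t$ from the notation.

Locally over $B$, choose a fiber coordinate $y$ in which $D=\{0,1,\infty\}$, and put $\omega=y^{-a}(1-y)^{-a'}dy$, where $a,a'$ are the coefficients of $\Delta$ at $0,1$. On a fiber of $V\to B$, the cohomology of $\LL$ is one-dimensional, spanned by $\omega$, and equal to the compactly supported cohomology. So $\LL_B=R^1(f|_V)_*\LL$ has rank one, and
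\[
H^2(V,\LL)=H^1(B,\LL_B),\qquad H^2_c(V,\LL)=H^1_c(B,\LL_B).
\]
Write $\Omega=f^*\eta\wedge\omega$. Then $\eta$ represents the image of $\Omega$ in $H^1(B,\LL_B)$. The form $\omega$ is well defined up to roots of unity, so a power of $\eta$ is a rational pluricanonical form, without zeros or poles on $B$. Up to a constant,
\[
\eta=\prod_j(x-p_j)^{-\delta_j}dx,\qquad\delta_j\in\QQ,\qquad\sum_j\delta_j=2.
\]
By Fubini's theorem, $|x-p_j|^{-2s}|\Omega|^2$ is integrable near $f^{-1}(p_j)$ if and only if $s<1-\delta_j$. It is integrable for $s=0$ because all $b_i<1$, and it is not integrable for $s=1$ because $\Delta\geq0$. Hence $0\leq\delta_j<1$.

Let $P$ be the set of the $p_j$ with $\delta_j>0$, and let $\boldsymbol\delta$ be the tuple of their weights. The local system $\LL_B$ extends to $\PP^1\setminus P$. The image $W$ of $H^1_c(B,\LL_B)$ in $H^1(B,\LL_B)$ is the Deligne--Mostow space $H^1(\PP^1\setminus P,\LL_B)$, and it contains $\eta$. We claim that the restriction
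\[
r\colon H\longrightarrow H^2(V,\LL)=H^1(B,\LL_B),
\]
which is flat over $T$, is an isomorphism onto $W$.
\begin{itemize}
\item The image contains $W$, because $H^2_c(V,\LL)\to H^2(V,\LL)$ factors through $H$.
\item The image lies in $W$. Indeed, $W$ is flat and contains $r(\Omega)$, while $H$ is spanned by $\Omega$ and its derivatives by Proposition~\ref{prop:hodge}.
\item The kernel consists of classes supported on the curve $U\setminus V$, which are combinations of classes of curves on $Z$. So it vanishes for a generic pair, and then for all $t$ by flatness.
\end{itemize}

It follows that $|P|=m+3$, and that $\PP(H)$ with its period map is pulled back from the Deligne--Mostow family along the morphism $T\to M_{0,m+3}$ defined by $P$. This morphism is dominant, since the period map of $T$ is a local biholomorphism. So the monodromy group has finite index in $\Gamma_{\boldsymbol\delta}$.
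\end{proof}

The second half of the next proof is Griffiths' argument for the properness of period maps \cite[Section~9]{Gri}. We include it because our monodromy groups need not be arithmetic.

\begin{lemma}\label{lem:volume}
Let $T$ be a smooth connected quasi-projective variety of dimension $m\geq1$. There is a constant $v(T)$ with the following property. If a representation $\pi_1(T)\to\PU(m,1)$ has discrete image $\Gamma$ and admits an equivariant local biholomorphism $\widetilde T\to\BB^m$, then $\mathrm{vol}(\Gamma\backslash\BB^m)\leq v(T)$.
\end{lemma}

\begin{proof}
Choose a simple normal crossing compactification of $T$. Take finitely many coordinate polydiscs $\mathbb{D}^m$, each meeting $T$ in a set $(\mathbb{D}^*)^a\times\mathbb{D}^{m-a}$, such that the concentric polydiscs of radius $\frac12$ cover the compactification. Holomorphic maps decrease the Kobayashi metric. So, on each chart, the pullback of the metric of $\BB^m$ is bounded by a fixed multiple of the product of the Poincar\'e metrics. The latter has finite volume on the smaller polydisc. Therefore the induced map $p\colon T\to\Gamma\backslash\BB^m$ satisfies
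\[
\int_Tp^*\mathrm{vol}\leq v(T)
\]
for a constant depending only on $T$. It remains to show that $p(T)$ has full measure.

By Selberg's lemma, we may pass to a finite \'etale cover of $T$ and assume that $\Gamma$ is torsion-free. In a simple normal crossing compactification of this $T$, let $T^+$ be the complement of the boundary components with nontrivial local monodromy. Near a point of $T^+$, the map $p$ lifts to a single-valued map to $\BB^m$. The lift extends across the boundary by Riemann's theorem, and it takes values in $\BB^m$ by the maximum principle. So $p$ extends to $T^+$.

This extension is proper. Suppose that a sequence of points $t_l\in T^+$ converges to a point of a boundary component with nontrivial local monodromy. After a small perturbation, we may assume that $t_l\in T$. There are loops around that component through $t_l$ whose Poincar\'e lengths tend to zero. Their images are noncontractible loops through $p(t_l)$ whose lengths tend to zero. So $p(t_l)$ leaves every compact subset of $\Gamma\backslash\BB^m$.

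By Remmert's theorem, $p(T^+)$ is a closed analytic subset. It contains an open set, so it is all of $\Gamma\backslash\BB^m$. Finally, $p(T^+\setminus T)$ has measure zero.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}\label{rmk:examples}
Let $S$ be a smooth cubic surface, let $\ell,\ell'$ be two skew lines on it, and let $\ell_1,\ldots,\ell_5$ be the lines meeting both. Contracting the $\ell_i$ gives $\PP^1\times\PP^1$, on which $\ell$ and $\ell'$ become curves of bidegrees $(2,1)$ and $(1,2)$. Hence
\[
\Big(S,\ \tfrac23(\ell+\ell')+\tfrac13(\ell_1+\dots+\ell_5)\Big)
\]
is a trigonal Calabi--Yau pair with $m=4$. The proof of Lemma~\ref{lem:trigonal} gives the weights $\frac16(2,2,2,2,2,1,1)$, which are those of the uniformization in \cite{DGK}. By contrast, the pair with all $27$ lines of weight $\frac19$ has $h=h^0(-7K_S)=85$.

Kond\=o's ball quotient for genus four comes from a curve of bidegree $(3,3)$ on $\PP^1\times\PP^1$ with weight $\frac23$, which is trigonal. The one for genus three comes from a plane quartic with weight $\frac34$, which is not.
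\end{remark}

\begin{remark}
Proposition~\ref{prop:noether} gives $m\leq5h+14$ for every non-trigonal pair. Equality holds for a smooth plane sextic with weight $\frac12$, where $(m,h)=(19,1)$. Since trigonal pairs have $h=0$, Theorem~\ref{thm:bounded} applies to all minimal pairs as soon as $h\geq1$.
\end{remark}

\begin{remark}
Trigonal pairs must be excluded from Theorem~\ref{thm:bounded}: consider $\PP^1\times\PP^1$ with three horizontal sections of weight $\frac23$ and $r\geq3$ fibers of weight $\frac2r$. Bigness cannot be dropped either. A Halphen surface of index $r\geq2$, with a smooth fiber of weight $\frac1r$, has $h=1$ for every $r$. In Theorem~\ref{thm:finite} the assumption $m\geq2$ is necessary, because the groups $\Gamma_{\boldsymbol\delta}$ with $m=1$ include triangle groups from infinitely many commensurability classes.

Our argument does not list the finitely many lattices, so it does not decide whether any of them is new. We also do not know whether Theorem~\ref{thm:finite} holds for Calabi--Yau pairs of a fixed dimension greater than two.
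\end{remark}

\end{document}
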